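\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
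\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\allowdisplaybreaks[4]

\begin{document}

\title[Exact solution of the quartic Kontsevich model]{Exact solution of the
quartic Kontsevich model at finite $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability measure proportional to
$\exp(-\tr(EM^2+\frac{\hbar}{4}M^4))\,dM$ on Hermitian $N\times N$ matrices,
the quartic Kontsevich model, and compute all its moments in closed form. The
result holds for every $N$, every real diagonal $E$ and every $\hbar>0$, without
expansion in the genus or in the coupling constant. The moments of order $n$ are
collected in a vector, indexed by permutations, which obeys extended loop
equations. Gaudin Hamiltonians decouple these equations. Each component in their
eigenbasis is a quotient of two explicit Pfaffians, built from a parabolic
cylinder function, one function of two variables and a pair of Calogero--Moser
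matrices. If $E$ has $d$ distinct eigenvalues, the square of the quotient is also
given by a determinant of size $n(d+2)$, in which a single rational Lax matrix
is evaluated on the Calogero--Moser pair. The case $n=2$ gives, summed over all
genera, the two symmetric functions which Hock and Wulkenhaar determined for
$g\leq 1$ and for $g=0$, respectively.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical comments}

The \emph{quartic Kontsevich model} results from Kontsevich's matrix integral
\cite{Kon92} when the cubic interaction is replaced by a quartic one. It is the
matrix form of the self-dual $\Phi^4$-theory on Moyal space \cite{GW05}. The aim
behind its study is to compute all correlation functions of that theory, that
is, all cumulants of the matrix entries. Such a cumulant is labelled by a
permutation, whose cycles are the boundary components of the contributing ribbon
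graphs.

This aim has been pursued genus by genus. Starting from the Ward identity of
\cite{DGMR07}, Grosse and Wulkenhaar derived a closed equation for the planar
two-point function and an algebraic recursion which shortens long cycles
\cite{GW14}. The planar functions with two legs were found in \cite{GHW19,SW23},
and the recursion for one planar boundary was solved in \cite{dJHW19}. Branahl,
Hock and Wulkenhaar \cite{BHW22} gave a recursive procedure for higher
topologies. They conjectured that the derivatives of the free energy define
differentials $\omega^{(g)}_n$ which obey blobbed topological recursion
\cite{BS17}.

Hock and Wulkenhaar proved the conjecture for $g=0$ \cite{HW25b} and $g=1$
\cite{HW25a}. The second proof rests on two generating functions $P,Q$ of the
two-point functions. Their extended loop equations decouple for certain
combinations $\hat P,\hat Q$ whose coefficients are Catalan numbers. The function
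$\hat P$ was obtained for $g\leq1$ and $\hat Q$ for $g=0$. Recently Hock, Lindner
and Wulkenhaar \cite{HLW26} proposed a conjectural description of the
$\omega^{(g)}_n$ in all genera. These differentials describe surfaces without
boundary.

At finite $N$ the partition function is well understood. Borot and Wulkenhaar
wrote it as a Pfaffian and showed that it is a BKP tau function \cite{BW24}.
Grosse and Sako showed that it solves the Schr\"odinger equation of $N$ harmonic
oscillators \cite{GS23}, see also \cite{GKSW25}. To our knowledge there was no
corresponding formula for the correlation functions.

The closest precedents concern mixed traces in the two-matrix model. Eynard and
Orantin found a Bethe ansatz structure in the planar limit \cite{EO05}. Eynard
and Prats Ferrer expressed all correlators of the Harish-Chandra--Itzykson--Zuber
integral through commuting matrices indexed by permutations \cite{EP06}.
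Berg\`ere and Eynard reduced the simplest mixed trace to a determinant whose size
does not depend on $N$ \cite{BE06}. In our model the formula of \cite{EP06}
applies to the pair $(E,M^2)$. Every factor $M$ then requires a further
integration over a spectral parameter on which the commuting matrices depend. We
therefore take another route and extend the loop equations of \cite{HW25a} to an
arbitrary number of legs.

\subsection{Main result}

Let $E=\diag(E_1,\dots,E_N)$ be real and $\hbar>0$. Integrating over Hermitian
matrices, we put
\[
[\cO]:=\int \cO\,e^{-\tr(EM^2+\frac{\hbar}{4}M^4)}\,dM\;,\qquad Z:=[1]\;,\qquad
\langle\cO\rangle:=[\cO]/Z\;.
\]
For positive $E$ and $\hbar=\lambda/N$ this is the measure of \cite{HW25a}, with
$M$ rescaled by $\sqrt N$. We treat $\hbar$ as independent of $N$. The measure is
invariant under $M\mapsto-M$ and under conjugation by diagonal unitary matrices.
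Hence every non-zero moment has the form
$\langle\prod_{i=1}^nM_{a_ia_{\sigma(i)}}\rangle$ with $\sigma\in\mathfrak S_n$
and $n$ even. Throughout, $n\geq2$ is even.

Let $X=\diag(x_1,\dots,x_n)$ and let $A$ be an $n\times n$ matrix of commuting
indeterminates. Consider the formal power series in $A$
\begin{equation}\label{G}
\cG:=e^{\tr(XA^2+\frac{\hbar}{4}A^4)}\,
\frac{\det(X\otimes1-1\otimes E)}
{\det\big((X+\hbar A^2)\otimes1-1\otimes E-\hbar A\otimes M\big)}\;.
\end{equation}
We let $P_\sigma$ be the coefficient of $A_{1\sigma(1)}\cdots A_{n\sigma(n)}$ in
$\langle\cG\rangle$, and $P=(P_\sigma)\in\C^{\mathfrak S_n}$. This vector is a
rational function of $x=(x_1,\dots,x_n)$ and contains all moments of order $n$.
Namely, for pairwise distinct $E_a$ and arbitrary indices $a_i$,
\begin{equation}\label{moments}
\Big\langle\prod_{i=1}^nM_{a_ia_{\sigma(i)}}\Big\rangle
=\hbar^{-n}\Res_{x_1=E_{a_1}}\cdots\Res_{x_n=E_{a_n}}P_\sigma
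\end{equation}
(Lemma~\ref{lem:G}). Other $E$ follow by continuity. Let $P^\cl_\sigma$ be the
same coefficient of the exponential in \eqref{G} alone. It is a product over the
cycles of $\sigma$, in which a cycle $(ij)$ contributes $x_i+x_j$, a cycle of
length four contributes $\hbar$, and any other cycle contributes $0$.

For pairwise distinct real $x_i$, the \emph{Gaudin Hamiltonians}
\begin{equation}\label{H}
(H_iP)_\sigma:=x_{\sigma(i)}P_\sigma
-\hbar\sum_{j\neq i}\frac{P_{\sigma\circ(ij)}}{x_i-x_j}\;,\qquad i=1,\dots,n,
\end{equation}
are commuting real symmetric matrices. To a joint eigenvalue
$\alpha=(\alpha_1,\dots,\alpha_n)$ we attach the $n\times n$ matrices $Y$ and $L$,
\begin{equation}\label{Y}
Y_{ii}:=\alpha_i\;,\qquad Y_{ij}:=-\frac{\hbar}{x_i-x_j}\quad(i\neq j)\;,\qquad
L:=Y^2-X^2+\hbar\,\one\one^T\;,
\end{equation}
where $\one=(1,\dots,1)^T$. Since $[Y,X]=\hbar(\one\one^T-1)$, the pair $(X,Y)$ is
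a point of the Calogero--Moser space. We call $x$ \emph{regular} if $L$ is
invertible for all joint eigenvalues. This excludes only a proper algebraic
subset (Lemma~\ref{lem:regular}), so the regular points determine $P$. Write
$P^\cl=\sum_\alpha P^\cl_\alpha$ for the decomposition into joint eigenspaces. We
call $\alpha$ a \emph{Bethe state} if $P^\cl_\alpha\neq0$.

The transcendental input consists of two functions. With $\Gamma=\R+\mathrm i$,
\begin{equation}\label{psiK}
\begin{split}
\psi(e)&:=\int_\Gamma e^{-em^2-\frac\hbar4m^4}dm\;,\\
K(e,e')&:=\int_{\Gamma^2}\frac{m'-m}{m'+m}\,
e^{-em^2-e'm'^2-\frac\hbar4(m^4+m'^4)}\,dm\,dm'\;.
\end{split}
\end{equation}
We put $\hat y:=e-\hbar\partial_e$ and $\varphi:=\hat y\psi$. For even $N$, let
$\Pf(K,\psi)$ be the Pfaffian of the matrix $(K(E_a,E_b))_{a,b}$. For odd $N$ the
matrix is first bordered by a last column $\psi(E_a)$ and a last row
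$-\psi(E_b)$.

\begin{theorem}\label{thm:main}
Let $x$ be regular. The number of Bethe states is at most the number of
involutions in $\mathfrak S_n$. For each Bethe state $\alpha$ there is a unique
matrix $S$ with $YS=SX$ and $S\one=\one$. It is symmetric and invertible, and
$C:=SX^2-X^2S$ is invertible. Define
\begin{equation}\label{Kalpha}
\begin{split}
w(e)&:=\big(\varphi(e)-\psi(e)X\big)\,S\,(e-X)^{-1}\one\;,\\
K_\alpha(e,e')&:=K(e,e')\Big(1-\sum_{i,j=1}^n
\frac{\hbar\,S_{ij}}{(e-x_i)(e'-x_j)}\Big)+\hbar\,w(e)^TC^{-1}w(e')\;,\\
\psi_\alpha(e)&:=\psi(e)-\hbar\,w(e)^TC^{-1}\one\;.
\end{split}
\end{equation}
Then for every $N$ and all real $E_1,\dots,E_N\notin\{x_1,\dots,x_n\}$,
\begin{equation}\label{main}
P=\sum_{\textup{Bethe states }\alpha}\tau_\alpha\,P^\cl_\alpha\;,\qquad
\tau_\alpha:=\frac{\Pf(K_\alpha,\psi_\alpha)}{\Pf(K,\psi)}\;.
\end{equation}
If some $E_a$ coincide, $\tau_\alpha$ is defined by continuity.
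\end{theorem}

In applications $E$ has eigenvalues of large multiplicity. Then the Pfaffians can
be replaced by a determinant whose size does not see the multiplicities.

\begin{theorem}\label{thm:lax}
Let $e_1,\dots,e_d$ be the distinct eigenvalues of $E$. There is a
$(d+2)\times(d+2)$ matrix
\begin{equation}\label{laxform}
\cA(e)=e\,\cA_\infty+\cA_0+\sum_{l=1}^d\frac{\cA_l}{e-e_l}\;,\qquad
\operatorname{rank}\cA_l\leq1\quad(1\leq l\leq d)\;,
\end{equation}
constructed in sec.~\ref{sec:laxmatrix} from $E$ and $\hbar$ alone, such that for
all $n$, $x$ and $\alpha$ as in Theorem~\ref{thm:main}
\begin{equation}\label{lax}
\tau_\alpha^2=
\frac{\det\big(Y_{ij}\,1_{d+2}+\delta_{ij}\,\cA(x_i)\big)_{i,j=1}^n}
{\det(Y^2-X^2)\;\prod_{i=1}^n\prod_{l=1}^d(x_i-e_l)}\;.
\end{equation}
\end{theorem}

We add some comments.

\begin{itemize}
\item These are identities between convergent integrals. They cover all cycle
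types and all genera at once, and $E$ need not be positive. The Bethe states do
not depend on $N$ or $E$.

\item For $n=2$ there are two Bethe states, and they produce the functions
$\hat P$ and $\hat Q$ of \cite{HW25a}. The Catalan numbers found there are the
Taylor coefficients of an eigenvector of $H_1$. See Example~\ref{ex:n2}.

\item Every Bethe component has the same Pfaffian form as the partition function,
and so obeys the same Pl\"ucker relations. The system with matrix $\cA$ is a
quantum spectral curve of the model, and its dependence on the $e_l$ is governed
by a zero-curvature equation (Remark~\ref{rem:curve}). In this sense
integrability extends from the partition function to all correlation functions.

\item The rational factor of $K$ in \eqref{Kalpha} is the rational part of
Wilson's Baker function \cite{Wil98}. The correspondence between Gaudin
eigenvalues and Calogero--Moser pairs is due to Mukhin, Tarasov and Varchenko
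\cite{MTV09}; the part of it that we need is derived below. Our uniqueness
argument is modelled on the one for Baker--Akhiezer functions \cite{CV90}.

\item We do not take a large-$N$ limit. Blobbed topological recursion is neither
used nor proved here.
\end{itemize}

Sec.~\ref{sec:setup} shows that all invariant expectation values lie in a free
module generated by products of $K,\psi,\varphi$, and bounds their degree. The
extended loop equations are derived in sec.~\ref{sec:loop}. In
sec.~\ref{sec:solution} we show that the degree bound leaves only one solution,
which proves Theorem~\ref{thm:main}. Theorem~\ref{thm:lax} is proved in
sec.~\ref{sec:lax}.

\section{Setup}\label{sec:setup}

\subsection{Summary of previous results}

Let $\Delta:=\prod_{a<b}(E_a-E_b)$. The bracket $[\cO]$ makes sense for
non-diagonal Hermitian $E$ as well. For a matrix-valued function $U(E,M)$ put
$(\partial_M\cdot U)_{ab}:=\sum_c\partial U_{cb}/\partial M_{ca}$, and define
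$\partial_E\cdot U$ in the same way. We use three known facts.

\smallskip
\noindent{\bf (a) Dyson--Schwinger equations.} If $U$ is polynomial in $M$,
integration by parts and differentiation under the integral give
\begin{equation}\label{DSE}
[(EM+ME+\hbar M^3)U]=[\partial_M\cdot U]\;,\qquad
\partial_E\cdot[U]=[\partial_E\cdot U-M^2U]\;.
\end{equation}

\noindent{\bf (b) The Pfaffian formula \cite{BW24}.} Let
$h(m)=\exp(\sum_{l\text{ odd}}t_lm^l)$ with formal $t_l$. Let $\psi^h$ and $K^h$
be the integrals \eqref{psiK} with $h(m)$ and $h(m)h(m')$ inserted. There is a
constant $\kappa_N\neq0$ with
\begin{equation}\label{BW}
\Delta\,[\det h(M)]=\kappa_N\Pf(K^h,\psi^h)\;,\qquad\text{in particular}\quad
\Delta Z=\kappa_N\Pf(K,\psi)\;.
\end{equation}
In \cite{BW24} this is stated for even $N$ and with principal values, so we
recall the derivation. By the Harish-Chandra--Itzykson--Zuber formula
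\cite{IZ80}, the left side is a constant multiple of
\[
\int_{\R^N}\prod_{a<b}\frac{m_b-m_a}{m_b+m_a}\,\det\big(e^{-E_am_b^2}\big)
\prod_ah(m_a)e^{-\frac\hbar4m_a^4}dm_a\;.
\]
The integrand is entire and decays in horizontal strips, so all contours may be
moved to $\Gamma$. There $|m_a+m_b|\geq2$. Schur's Pfaffian identity and de
Bruijn's formula \cite{dB55} then give \eqref{BW} for both parities of $N$.

\smallskip
\noindent{\bf (c) Radial parts \cite{HC64}.} Let $D$ be a conjugation invariant
differential operator in the matrix $E$ with polynomial coefficients. There is a
differential operator $\delta(D)$ in $E_1,\dots,E_N$ with polynomial coefficients
such that $\Delta\cdot Df=\delta(D)(\Delta f)$ on diagonal matrices, for all
invariant functions $f$. The map $\delta$ does not raise the order and commutes
with dilations. Hence it does not raise the total degree in $(E,\partial_E)$.

\subsection{Auxiliary functions}

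The function $K$ is antisymmetric. In $\psi$ the contour may be replaced by $\R$,
so that $\psi>0$ for real $e$.

\begin{lemma}
With $\hat y$ acting on the variable $e$,
\begin{equation}\label{rules}
\hat y\psi=\varphi\;,\qquad\hat y\varphi=e^2\psi\;,\qquad
(\hat y+e')K(e,e')=\psi(e)\big(e\,\psi(e')-\varphi(e')\big)\;.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=e^{-em^2-\hbar m^4/4}$, and let $\rho'$ be the same function of
$(e',m')$. From $\int\partial_m(m\rho)\,dm=0$ we get
$\hbar\partial_e^2\psi=2e\partial_e\psi+\psi$, which says
$\hat y^2\psi=e^2\psi$. Next, integrate
\[
(\partial_m-\partial_{m'})\frac{\rho\rho'}{m+m'}
=\Big\{(e+e'+\hbar m^2)\frac{m'-m}{m'+m}+e'-e+\hbar m'(m'-m)\Big\}\rho\rho'
\]
over $\Gamma^2$. The left side gives zero and the first term on the right gives
$(\hat y+e')K$. Odd moments of $\rho$ vanish, so the other terms give
$\psi(e)(\varphi(e')-e\psi(e'))$.
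\end{proof}

\begin{definition}
A \emph{basic product} is a function
\[
\prod_{\{a<b\}\in\mu}K(E_a,E_b)\prod_{c\textup{ unmatched}}u_c(E_c)\;,\qquad
u_c\in\{\psi,\varphi\}\;,
\]
where $\mu$ is a partial matching of $\{1,\dots,N\}$. Let $\cF$ be the
$\C[E_1,\dots,E_N]$-module generated by the basic products.
\end{definition}

\begin{lemma}\label{lem:free}
\textup{(i)} For pairwise distinct real $e_1,\dots,e_d$, the functions $\psi(e)$,
$\varphi(e)$, $K(e,e_1),\dots,K(e,e_d)$ are linearly independent over $\C(e)$.

\textup{(ii)} The basic products are linearly independent over
$\C(E_1,\dots,E_N)$.
\end{lemma}

\begin{proof}
(i) By Laplace's method, $\varphi/\psi$ is asymptotic to $|e|$ for
$e\to\pm\infty$. So it is not rational. Suppose that
$\sum_lq_lK(e,e_l)\in\C(e)\psi+\C(e)\varphi$ is a non-trivial relation with as few
non-zero $q_l$ as possible, and say $q_1=1$. Applying $\hat y+e_1$ removes the
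first term and replaces $q_l$ by $(e_1-e_l)q_l-\hbar\partial_eq_l$. These new
coefficients must vanish. For rational $q_l$ this forces $q_l=0$ for $l\neq1$.

Thus $K(e,e_1)=p\psi+q\varphi$ with rational $p,q$. Inserting this into
\eqref{rules} gives $p=(\hbar\partial_e-e_1)q$ and
\[
e^2q-(\hbar\partial_e-e_1)^2q=e\,\psi(e_1)-\varphi(e_1)\;.
\]
A pole of $q$ could not cancel on the left, so $q$ is a polynomial. Then the left
side is zero or has degree at least $2$, whereas the right side has degree $1$.

(ii) Regard a relation as a function of $E_N$, with the other $E_b$ fixed, real
and distinct. By (i) the coefficients of $\psi(E_N)$, $\varphi(E_N)$ and
$K(E_N,E_b)$ vanish separately. These are relations between basic products in
fewer variables, so induction on $N$ applies.
\end{proof}

We grade $\cF$ by giving \emph{weight} $1$ to each $E_a$ and to $\varphi$, and
weight $0$ to $K$ and $\psi$. The weight of an element is the largest weight of
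its terms. By \eqref{rules}, the operators $\hat y_a:=E_a-\hbar\partial_{E_a}$,
and hence the $\partial_{E_a}$, preserve $\cF$ and raise the weight by at most
one.

A \emph{trace polynomial} is a polynomial in traces of words in $E$ and $M$. Here
we give weight $1$ to $E$ and weight $\frac12$ to $M$.

\begin{proposition}\label{prop:weight}
If $\cO$ is a trace polynomial of weight at most $k$, then $\Delta[\cO]$ belongs
to $\cF$ and has weight at most $k$.
\end{proposition}

\begin{proof}
First let $\cO=\prod_j\tr M^{l_j}$ with odd $l_j$. We extract it from \eqref{BW}.
The coefficient of a non-constant monomial $\prod_jt_{l_j}$ in $h(m)h(m')$ is a
multiple of $\prod_j(m^{l_j}+m'^{l_j})$, which is divisible by $m+m'$. The
corresponding coefficient of $K^h$ is therefore a combination of products of two
moments of $\rho$, of total order $\sum_jl_j$. The moment of order $p$ vanishes
for odd $p$. For even $p$ it equals $(-\partial_e)^{p/2}\psi$ and has weight at
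most $p/2$. The coefficients of $\psi^h$ are such moments too. This proves the
claim in the first case.

Next let $\cO=\cO_1(E,M^2)\,\cO_2$, with $\cO_2$ as in the first case. Then
$[\cO]=D[\cO_2]$, where $D$ is obtained from $\cO_1$ by replacing $(M^2)_{ab}$ by
$-\partial/\partial E_{ba}$ and moving all derivatives to the right. The total
degree of $D$ is the weight of $\cO_1$, so the claim follows from (c).

For general $\cO$ we use induction on $k$. Write $\cO$ in terms of $M$ and
$\tilde E:=E+\frac\hbar2M^2$. Then $EM+ME+\hbar M^3=\tilde EM+M\tilde E$. Take the
trace of the first equation in \eqref{DSE}, with $U$ a word times a trace
polynomial. The right side has lower weight than the left side. So, modulo terms
covered by the induction hypothesis, we may anticommute $\tilde E$ and $M$ inside
any trace. Every trace then becomes $\pm\tr(\tilde E^jM^l)$. For even $l$ this is
a function of $E$ and $M^2$. For odd $l$ and $j\geq1$, move one $\tilde E$
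through $M^l$ and use cyclicity. This changes the sign of the trace, so the term
can be dropped. What remains is covered by the second case.
\end{proof}

\begin{lemma}\label{lem:G}
Formula \eqref{moments} holds. Moreover,
$(P_\sigma-P^\cl_\sigma)\prod_i\det(x_i-E)$ is the expectation value of a trace
polynomial of weight at most $nN-\frac12$, whose coefficients are polynomials in
$x$.
\end{lemma}

\begin{proof}
Let $R_i:=(x_i-E)^{-1}$ and $R:=\bigoplus_iR_i$. The logarithm of the quotient in
\eqref{G} is
\[
\sum_{k\geq1}\frac{\hbar^k}{k}\operatorname{Tr}
\big(R\,(A\otimes M-A^2\otimes1)\big)^k\;.
\]
Each $R_i$ is followed by an entry from row $i$ of $A$. Hence each $R_i$ occurs at
most once in any term of $P_\sigma$. The terms containing all $R_i$ use only
$A\otimes M$ and add up to
\[
\hbar^n\sum_{a_1,\dots,a_n}\Big\langle\prod_{i=1}^n
\frac{M_{a_ia_{\sigma(i)}}}{x_i-E_{a_i}}\Big\rangle\;.
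\]
Every other term is a polynomial in at least one $x_i$. This gives
\eqref{moments}.

A term of $P_\sigma-P^\cl_\sigma$ contains $k\geq1$ resolvents and at most $k$
factors $M$. The matrix $\det(x_i-E)R_i$ is a polynomial in $x_i$, $E$ and traces
of powers of $E$, of weight $N-1$. So after multiplication by
$\prod_i\det(x_i-E)$ the term has weight at most $nN-\frac k2$.
\end{proof}

\subsection{Gaudin Hamiltonians}

Write $H_i=D_i-\hbar\sum_{j\neq i}\pi_{ij}/(x_i-x_j)$ according to \eqref{H}. The
diagonal operators $D_k$ commute with $\pi_{ij}$ for $k\neq i,j$, and so does
$D_i+D_j$. The transpositions satisfy $[\pi_{ij},\pi_{ik}+\pi_{jk}]=0$. These
relations give the well-known commutativity of the $H_i$.

\begin{lemma}\label{lem:regular}
For each $\hbar>0$, the points $x\in\R^n$ which are not regular lie in a proper
algebraic subset.
\end{lemma}

\begin{proof}
Substitute the commuting operators $H_i$ for the $\alpha_i$ in the polynomial
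$\det L$. The determinant of the resulting operator is the product of $\det L$
over all joint eigenvalues. It is a rational function of $(x,\hbar)$, homogeneous
if $\deg x_i=1$ and $\deg\hbar=2$. It therefore suffices to find one point
$(x,\hbar)$ where it is not zero.

Take $x_1\gg\dots\gg x_n>0$ and let $\hbar\to0$. At $\hbar=0$ the joint spectrum
is simple, and the $\pi_{ij}$ have zero diagonal. So the joint eigenvalues are
labelled by $\sigma\in\mathfrak S_n$, with $\alpha_i=x_{\sigma(i)}+O(\hbar^2)$.
Let $J$ be the set of fixed points of $\sigma$. Divide the rows of $L$ indexed by
$J$ by $\hbar$. In the limit the matrix is block triangular. One block is
$\diag(x_{\sigma(i)}^2-x_i^2)_{i\notin J}$. The other has diagonal entries $1$ and
off-diagonal entries
\[
1-\frac{x_i+x_j}{x_i-x_j}=-\frac{2x_j}{x_i-x_j}\;,\qquad i,j\in J\;.
\]
By the choice of $x$ it is close to a unipotent triangular matrix. Both blocks
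are invertible.
\end{proof}

\section{Extended loop equations}\label{sec:loop}

\subsection{Derivation}

The following equations generalise those of \cite{HW25a} to any number of legs.
They have no inhomogeneous term. This is the reason for the particular form of
\eqref{G}.

\begin{proposition}\label{prop:loop}
For all $i\in\{1,\dots,n\}$ and $a\in\{1,\dots,N\}$,
\begin{equation}\label{loop}
(\hat y_a+H_i)\big((E_a-x_i)\,\Delta ZP\big)\Big|_{E_a=x_i}=0\;.
\end{equation}
\end{proposition}

\begin{proof}
By symmetry we take $i=1$. On the monomials $\prod_kA_{k\sigma(k)}$ the two parts
of $H_1$ act as the differential operators
\[
D_1=\sum_kx_kA_{1k}\frac{\partial}{\partial A_{1k}}\;,\qquad
\pi_{1j}=\sum_{k,l}A_{jk}A_{1l}\frac{\partial^2}{\partial A_{1k}\partial A_{jl}}\;.
\]
These preserve the degree in every row and every column of $A$. It therefore
suffices to prove \eqref{loop} with $ZP$ replaced by $[\cG^{(1)}]$, where
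$\cG^{(1)}$ is the part of $\cG$ of degree one in the first row and of degree one
in the first column.

\smallskip
\emph{Notation.} Let $s=A_{11}$, let $u$ be the rest of the first row and $v$ the
rest of the first column. For the remainder of the proof, $A$, $X$ and $\cG$
denote the objects of size $n-1$ built from the indices $2,\dots,n$. We work on
$\C^{n-1}\otimes\C^N$ and omit tensor signs, so $A$ and $X$ commute with $E$ and
$M$. The partial traces over $\C^N$ and $\C^{n-1}$ are $\tr$ and $\tr'$. An
expression $u(\cdots)v$ is an $N\times N$ matrix. Put
\begin{gather*}
B:=M-A\;,\qquad R:=(X-E)^{-1}\;,\qquad\cR:=(X-E-\hbar AB)^{-1}\;,\\
F:=\hbar B\cR B-1\;,\qquad\Sigma:=XA+AX+\hbar A^3\;.
\end{gather*}

\emph{Step 1: the pole.} Taking the Schur complement with respect to the index
$1$ in \eqref{G} gives $\cG^{(1)}=\hbar\tr(R_1\cH)+\cG_0$, where
\[
\cH:=\cG\,(sM+uFv)\;,\qquad
\cG_0:=\cG\,u\,(x_1+X+\hbar A^2-\hbar\tr\cR)\,v\;.
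\]
The matrix $[\cH]$ does not depend on $x_1$ and is a conjugation covariant
function of $E$. For diagonal $E$ it is therefore diagonal, with entries $h_c$
say, and covariance gives
\[
(\partial_E\cdot[\cH])_{aa}=\frac{\partial h_a}{\partial E_a}
+\sum_{c\neq a}\frac{h_a-h_c}{E_a-E_c}\;.
\]
On the other hand,
\[
(E_a-x_1)\Delta[\cG^{(1)}]=\Delta\Big\{-\hbar h_a+(E_a-x_1)
\Big(\sum_{c\neq a}\frac{\hbar h_c}{x_1-E_c}+[\cG_0]\Big)\Big\}\;.
\]
Using $\partial_{E_a}\Delta=\Delta\sum_{c\neq a}(E_a-E_c)^{-1}$, we find that the
left side of \eqref{loop} is $-\hbar\Delta$ times
\[
(E_a+H_1)h_a-\hbar(\partial_E\cdot[\cH])_{aa}+[\cG_0]\;,\qquad x_1=E_a\;.
\]
In the entry $(a,a)$ we may replace $x_1$ by the matrix $E$, and
$(x_j-x_1)^{-1}$ by $R_j$. With the second equation in \eqref{DSE}, it remains to
show that
\begin{equation}\label{todo}
\Big[\mathcal I-\hbar\,\partial_E\cdot\cH
+\hbar\sum_{j\geq2}R_j\,\pi_{1j}\cH\Big]=0\;,
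\end{equation}
where
\[
\mathcal I:=(E+\hbar M^2)\cH+\cG\,(sME+uXFv)
+\cG\,u\,(E+X+\hbar A^2-\hbar\tr\cR)\,v\;.
\]

\emph{Step 2: the Dyson--Schwinger equation.} Expanding both sides verifies
\[
(E+X+\hbar M^2)B-(EM+ME+\hbar M^3)+\Sigma=(M+A)\,\cR^{-1}\;.
\]
Multiply by $\cR B$ from the right and use $(M+A)B=M^2-A^2$. With
$U:=\cG\,(s+\hbar\,u\cR Bv)$ this gives
\[
\mathcal I=(EM+ME+\hbar M^3)U-\hbar\,\cG\,u\,(\Sigma\cR B+\tr\cR)\,v\;.
\]
Differentiating the factors $\cG$, $\cR$ and $B$ of $U$ in turn,
\[
\partial_M\cdot U=\hbar\tr'(\cR A)\,U+\hbar^2\cG\,u\,(\tr\cR)A\cR B\,v
+\hbar\,\cG\,u\,(\tr\cR)\,v\;.
\]
Hence by \eqref{DSE}
\begin{equation}\label{part1}
[\mathcal I]=\hbar\big[\tr'(\cR A)\,U
+\cG\,u\,\big(\hbar(\tr\cR)A-\Sigma\big)\cR B\,v\big]\;.
\end{equation}
In the same way, differentiating $\cG$ and $\cR$ in $\cH$,
\begin{equation}\label{part2}
\partial_E\cdot\cH=\tr'(\cR-R)\,\cH+\hbar\,\cG\,u\,\tr(B\cR)\,\cR B\,v\;.
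\end{equation}

\emph{Step 3: the Gaudin term.} Let $\epsilon_j$ be the $j$th coordinate vector.
The operator $\pi_{1j}$ replaces $(s,u)$ by $(v_j,\epsilon_j^TA)$ and applies to
the other factors the derivation $\delta v=s\epsilon_j$, $\delta A=\epsilon_ju$.
Under this derivation
\begin{align*}
\delta\cG&=\cG\,(u\Theta)_j\;,\qquad
\Theta:=\Sigma+\hbar\tr(B\cR)-\hbar(\tr\cR)A\;,\\
\delta F&=\hbar B\cR\,(\delta A)\,F-\hbar(1+\hbar B\cR A)\,(\delta A)\,\cR B\;.
\end{align*}
The resolvent identity $\hbar RAB\cR=\cR-R$ implies $R(M+AF)=\cR B$ and
$RA(1+\hbar B\cR A)=\cR A$. The three variations therefore contribute to
$\sum_jR_j\pi_{1j}\cH$ as follows:
\begin{align*}
\delta\cG:&\quad\cG\,u\,\Theta R(M+AF)\,v=\cG\,u\,\Theta\cR B\,v\;,\\
\delta v:&\quad\cG\,s\tr'(RAF)=\cG\,s\,\big(\tr'(\cR-R)M-\tr'(\cR A)\big)\;,\\
\delta F:&\quad\cG\,\big(\tr'(\cR-R)\,uFv-\hbar\tr'(\cR A)\,u\cR Bv\big)\;.
\end{align*}
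Their sum is
\begin{equation}\label{part3}
\sum_jR_j\,\pi_{1j}\cH=\cG\,u\,\Theta\cR B\,v+\tr'(\cR-R)\,\cH-\tr'(\cR A)\,U\;.
\end{equation}
Insert \eqref{part1}, \eqref{part2} and \eqref{part3} into \eqref{todo}. The terms
with $\tr'$ cancel in pairs, and the others cancel by the definition of $\Theta$.
\end{proof}

\subsection{Decoupling}

Fix a regular $x$ and a joint eigenvalue $\alpha$. Let
$\Pi(e):=\prod_i(e-x_i)$ and $\cF_x:=\cF/\prod_a\Pi(E_a)$. The weight of an element
of $\cF_x$ is the weight of its numerator minus $nN$. For $f\in\cF_x$, the
function $(\hat y_a+\alpha_i)((E_a-x_i)f)$ is a combination of basic products. Its
coefficients are rational and have no pole at $E_a=x_i$.

\begin{definition}
We call $f\in\cF_x$ \emph{admissible} if, for all $a$ and $i$, each of these
coefficients vanishes at $E_a=x_i$.
\end{definition}

We will test admissibility with the following formula. Let
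$f=f_0+\sum_jf_j/(e-x_j)$, where $f_0$ and $\mathbf f=(f_1,\dots,f_n)^T$ are
regular at all $x_i$. The definition of $Y$ gives
\begin{equation}\label{test}
(\hat y+\alpha_i)\big((e-x_i)f\big)\big|_{e=x_i}
=\big((\hat y+Y)\mathbf f-\hbar f_0\one\big)_i\big|_{e=x_i}\;.
\end{equation}
This also holds coefficient by coefficient.

\begin{proposition}\label{prop:fN}
Let $\nu$ be a real joint eigenvector with eigenvalue $\alpha$. Then
$f_N:=\kappa_N^{-1}\Delta Z\,(\nu\cdot P)$ is an admissible element of $\cF_x$, and
$f_N-(\nu\cdot P^\cl)\Pf(K,\psi)$ has negative weight.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:G}, Proposition~\ref{prop:weight} and \eqref{BW}, the components
of $\kappa_N^{-1}\Delta ZP-\Pf(K,\psi)P^\cl$ lie in $\cF_x$ and have negative
weight. Their coefficients are rational in $x$. Equation \eqref{loop} holds
identically in $x$ and in the $E_b$ with $b\neq a$. So Lemma~\ref{lem:free}(ii)
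applies, with $x_i$ in the place of $E_a$, and shows that \eqref{loop} holds
coefficient by coefficient. Now fix $x$, pair with $\nu$, and use that $H_i$ is
symmetric.
\end{proof}

\section{Solution of the loop equations}\label{sec:solution}

\subsection{Uniqueness}

Let $\cT_1$ be the space of admissible elements for $N=1$. Let $\cT_2$ be the
space of functions $r=p(e,e')/(\Pi(e)\Pi(e'))$, with $p$ a polynomial, which
satisfy
\begin{equation}\label{T2}
(\alpha_i-e'-\hbar\partial_e)\big((e-x_i)r\big)\big|_{e=x_i}=0\;,\qquad
i=1,\dots,n,
\end{equation}
and the same equations with $e$ and $e'$ exchanged. The weight of $r$ is
$\deg p-2n$.

\begin{lemma}\label{lem:T}
The spaces $\cT_1$ and $\cT_2$ contain no non-zero element of negative weight. An
element of $\cT_2$ of weight zero is a constant plus a linear combination of the
functions $(e-x_i)^{-1}(e'-x_j)^{-1}$.
\end{lemma}

\begin{proof}
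An element of $\cT_1$ of negative weight has the form
$\sum_j(a_j\psi+b_j\varphi)/(e-x_j)$ with $\one^T\mathbf b=0$. By \eqref{test} and
\eqref{rules}, admissibility means $Y\mathbf a+X^2\mathbf b=0$ and
$\mathbf a+Y\mathbf b=0$. Thus $(Y^2-X^2)\mathbf b=0$, and so $L\mathbf b=0$. Since
$x$ is regular, $\mathbf b=0$ and $\mathbf a=0$.

Let $r\in\cT_2$ be non-zero, and let $p_k(e)e'^k$ be the term of $p$ of highest
degree in $e'$. The coefficient of $e'^{k+1}$ in \eqref{T2}, after multiplication
by $\Pi(e')$, gives $p_k(x_i)=0$. So $\Pi(e)$ divides $p_k$. In the same way
$\Pi(e')$ divides the leading coefficient of $p$ with respect to $e$, whence
$k\geq n$. Therefore $\deg p\geq n+k\geq2n$. If equality holds, $p$ has degree $n$
in each variable, and the two leading coefficients are $c\,\Pi(e)$ and
$c\,\Pi(e')$ with the same constant $c$. Then $p-c\,\Pi(e)\Pi(e')$ has degree less
than $n$ in each variable.
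\end{proof}

\begin{proposition}\label{prop:unique}
An admissible $f\in\cF_x$ of negative weight is zero.
\end{proposition}

\begin{proof}
Suppose $f\neq0$. Among the matchings that occur in $f$, choose $\mu$ maximal
under inclusion, and let $f_\mu$ be the corresponding part of $f$. By
\eqref{rules}, $\hat y_aK(E_a,E_b)$ equals $-E_bK(E_a,E_b)$ up to terms with a
smaller matching. By maximality, only $f_\mu$ contributes to the $\mu$-part of the
admissibility conditions. These conditions act separately on the pairs of $\mu$
and on the unmatched indices. Hence $f_\mu$ lies in a tensor product with one
factor $\cT_2\cdot K$ for each pair and one factor $\cT_1$ for each unmatched
index.

Choose bases of $\cT_1$ and $\cT_2$ whose numerators have linearly independent
leading terms. The products of basis elements then have the same property. By
Lemma~\ref{lem:T} they have weight at least zero. So $f_\mu$, and with it $f$, has
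weight at least zero, a contradiction.
\end{proof}

\subsection{The case $N=2$}

\begin{proposition}\label{prop:S}
For a Bethe state $\alpha$ there is a unique matrix $S$ with $YS=SX$ and
$S\one=\one$. It is symmetric and invertible. The antisymmetric matrix
$C=SX^2-X^2S=(Y^2-X^2)S$ is invertible, and $\det(Y^2-X^2)=\det L$.
\end{proposition}

\begin{proof}
Choose $\nu$ in Proposition~\ref{prop:fN} with $\nu\cdot P^\cl=1$, and let
$r(E_1,E_2)$ be the coefficient of $K(E_1,E_2)$ in $f_2$. Then $r\in\cT_2$, and
$r-1$ has negative weight. Since $f_2$ and $K$ are antisymmetric, $r$ is
symmetric. Lemma~\ref{lem:T} gives
\[
r(e,e')=1-\hbar\,\one^T(e-X)^{-1}S(e'-X)^{-1}\one
\]
with a symmetric matrix $S$. By \eqref{test}, condition \eqref{T2} reads
\begin{equation}\label{c}
(e'-Y)\,S\,(e'-X)^{-1}\one=\one\;.
\end{equation}
The limit $e'\to\infty$ gives $S\one=\one$, and the residues at $e'=x_j$ give
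$YS=SX$. These two equations imply
\begin{equation}\label{Sexplicit}
SX^k\one=Y^k\one\;,\qquad k=0,\dots,n-1\;,
\end{equation}
which determines $S$ because the $x_i$ are distinct.

The kernel of $S$ is invariant under $X$. If it were non-zero it would contain a
coordinate vector. Then $S$ would have a zero column, hence a zero row, contrary
to $S\one=\one$.

Finally, $LS=C+\hbar\one\one^T$. The adjugate of an antisymmetric matrix of even
size is antisymmetric, so $\det(C+\hbar\one\one^T)=\det C$. Thus
$\det C=\det L\det S\neq0$.
\end{proof}

\begin{lemma}\label{lem:Kalpha}
The functions $K_\alpha$ and $\psi_\alpha$ of \eqref{Kalpha} are admissible, for
$N=2$ and $N=1$ respectively. The function $K_\alpha$ is antisymmetric. The
differences $K_\alpha-K$ and $\psi_\alpha-\psi$ have negative weight.
\end{lemma}

\begin{proof}
Antisymmetry follows from $S^T=S$ and $C^T=-C$. Because $S\one=\one$, the
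components of $w$ have weight zero and their differences have negative weight.
Together with $\one^TC^{-1}\one=0$ this gives the statement on weights.

Put $L_0:=Y^2-X^2$ and $\mathbf c:=S(e'-X)^{-1}\one$, so that
$w(e')=(\varphi(e')-\psi(e')X)\mathbf c$. From $SX=YS$ and $SC^{-1}=L_0^{-1}$ we
get
\[
w(e)^TC^{-1}=\one^T(e-X)^{-1}\big((\hat y-Y)\psi(e)\big)L_0^{-1}\;.
\]
So $K_\alpha$ has the form required for \eqref{test}, with $f_0=K$ and
\[
\mathbf f=-\hbar K\mathbf c+\hbar\big((\hat y-Y)\psi(e)\big)L_0^{-1}w(e')\;.
\]
We have $(\hat y+Y)(\hat y-Y)\psi=(e^2-Y^2)\psi$. By \eqref{c} we also have
$(\hat y+Y)K\mathbf c=((\hat y+e')K)\mathbf c-K\one$. With \eqref{rules} it follows
that
\[
(\hat y+Y)\mathbf f-\hbar K\one=\hbar\,\psi(e)\Big\{
\big(\varphi(e')-e\,\psi(e')\big)\mathbf c+(e^2-Y^2)L_0^{-1}w(e')\Big\}\;.
\]
In the $i$th component at $e=x_i$ we may replace $e$ by $X$ inside the braces,
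which then become $w(e')-w(e')=0$. The conditions in the variable $e'$ follow by
antisymmetry.

For $\psi_\alpha$ we have $f_0=\psi$ and
$\mathbf f=-\hbar((\hat y-Y)\psi)L_0^{-1}\one$. Then
\[
(\hat y+Y)\mathbf f-\hbar\psi\one
=-\hbar\,\psi(e)\big\{(e^2-Y^2)L_0^{-1}\one+\one\big\}\;,
\]
and the $i$th component vanishes at $e=x_i$ for the same reason.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nu$ be a real joint eigenvector with eigenvalue $\alpha$. If $\alpha$ is not
a Bethe state, then $\nu\cdot P^\cl=0$, and Propositions~\ref{prop:fN} and
\ref{prop:unique} give $f_N=0$.

Let $\alpha$ be a Bethe state. The statements on $S$ and $C$ are
Proposition~\ref{prop:S}. In each term of $\Pf(K_\alpha,\psi_\alpha)$, the
variable $E_a$ occurs in exactly one factor. By Lemma~\ref{lem:Kalpha} this
Pfaffian is therefore an admissible element of $\cF_x$, and it differs from
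$\Pf(K,\psi)$ by an element of negative weight. Hence
$f_N-(\nu\cdot P^\cl)\Pf(K_\alpha,\psi_\alpha)$ is admissible and has negative
weight. It vanishes by Proposition~\ref{prop:unique}. Dividing by \eqref{BW} gives
$\nu\cdot P=\tau_\alpha\,\nu\cdot P^\cl$. The eigenvectors span
$\C^{\mathfrak S_n}$, so \eqref{main} follows. Both Pfaffians are divisible by
$\Delta$, and $Z>0$, so $\tau_\alpha$ extends to coinciding $E_a$.

It remains to count the Bethe states. For small $\hbar$, label the joint
eigenvalues by $\sigma$ as in Lemma~\ref{lem:regular}. The matrix defined by
\eqref{Sexplicit} tends to the permutation matrix $(\delta_{j,\sigma(i)})$ as
$\hbar\to0$. So it can be symmetric only if $\sigma$ is an involution. This proves
the bound on a non-empty open set of parameters $(x,\hbar)$. In general, the
number of Bethe states is the dimension of the span of the vectors
$H_1^{k_1}\cdots H_n^{k_n}P^\cl$. It is thus the rank of a matrix with entries
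rational in $(x,\hbar)$, and the bound holds everywhere.
\end{proof}

\begin{example}\label{ex:n2}
For $n=2$ we have $P^\cl_{(12)}=x_1+x_2$, $P^\cl_{\mathrm{id}}=0$ and
\begin{align*}
P_{(12)}&=x_1+x_2-\hbar\tr(R_1+R_2)+\hbar^2\langle\tr(R_1MR_2M)\rangle\;,\\
P_{\mathrm{id}}&=\hbar^2\langle\tr(R_1M)\tr(R_2M)\rangle\;.
\end{align*}
For $\hbar=\lambda/N$, the perturbation series of these functions are
$\sum_gN^{-2g}P^{(g)}_1$ and $\sum_gN^{-2g-1}Q^{(g)}_1$ in the notation of
\cite{HW25a}. Let $\theta\in(0,1)$ be the solution of
$\hbar(1-\theta^2)=(x_1-x_2)^2\theta$. For small $\hbar$,
\[
\theta=\sum_{h\geq0}\frac{(-1)^h}{h+1}\binom{2h}{h}
\frac{\hbar^{1+2h}}{(x_1-x_2)^{2+4h}}\;.
\]
The eigenvectors $(\nu_{\mathrm{id}},\nu_{(12)})$ are $(\theta,1)$ and
$(1,-\theta)$. They give
\[
S=\begin{pmatrix}1-q&q\\q&1-q\end{pmatrix},\qquad
C^{-1}=\frac{1}{q\,(x_1^2-x_2^2)}\begin{pmatrix}0&1\\-1&0\end{pmatrix}
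\]
with $q=\frac1{1-\theta}$ and $q=\frac\theta{1+\theta}$, respectively. Let $\tau_1$
and $\tau_2$ be the two Pfaffian quotients, in this order. For $x_1\neq\pm x_2$,
Theorem~\ref{thm:main} states
\[
P_{(12)}+\theta P_{\mathrm{id}}=(x_1+x_2)\,\tau_1\;,\qquad
P_{\mathrm{id}}-\theta P_{(12)}=-\theta\,(x_1+x_2)\,\tau_2\;.
\]
The left sides expand into $\sum_gN^{-2g}\hat P^{(g)}_1$ and
$\sum_gN^{-2g-1}\hat Q^{(g)}_1$.
\end{example}

\section{The determinant formula}\label{sec:lax}

\subsection{The Lax matrix}\label{sec:laxmatrix}

Let $r_l$ be the multiplicity of the eigenvalue $e_l$. To treat even and odd $N$
together we put
\[
k(e,e'):=K(e,e')+\psi(e)\psi(e')\;,\qquad\chi:=\varphi+e\psi\;,\qquad
\cU:=\C\psi+\C\chi\;.
\]
For either parity, $\det(k(E_a,E_b))=\Pf(K,\psi)^2$. The rules \eqref{rules}
become
\begin{equation}\label{rules2}
\begin{gathered}
\hat y\psi=\chi-e\psi\;,\qquad\hat y\chi=e\chi-\hbar\psi\;,\\
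(\hat y+e')k\in\cU\;,\qquad(\hbar\partial_{e'}-e-e')k\in\cU\;.
\end{gathered}
\end{equation}
The second line refers to functions of $e$ at fixed $e'$.

Let $k_{l,j}(e):=\partial_{e'}^jk(e,e')|_{e'=e_l}$. By Lemma~\ref{lem:free}(i), the
$d+2$ functions $k_{1,0},\dots,k_{d,0},\psi,\chi$ are linearly independent over
$\C(e)$. In this section, \emph{coefficients} are taken with respect to them. By
\eqref{rules2}, $k_{l,j}$ equals $k_{l,0}$ times a polynomial of degree exactly
$j$, modulo $\C[e]\,\cU$. Define
\[
V:=\operatorname{span}\{k_{l,j}:j<r_l\}\;,\qquad
V^+:=\operatorname{span}\{k_{l,j}:j\leq r_l\}\oplus\cU\;.
\]
These spaces have dimensions $N$ and $N+d+2$, and \eqref{rules2} gives
$eV\subset V^+$ and $\hat yV^+\subset V^++e\,\cU$.

Let $\mathsf jf:=(\partial_e^jf(e_l))_{l,\,j<r_l}\in\C^N$ be the jet of $f$ at the
spectrum of $E$. The determinant of $\mathsf j$ on the basis $k_{l,j}$ of $V$ is
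the confluent form of $\det(k(E_a,E_b))$. By \eqref{BW} it is a non-zero multiple
of $Z^2>0$. Hence $\mathsf j$ is bijective on $V$, and
\[
\cN:=\{f\in V^+:\mathsf jf=0\}
\]
is a complement of $V$ in $V^+$, of dimension $d+2$. Let $F=(F_1,\dots,F_{d+2})$ be
a basis of $\cN$, written as a row vector.

\begin{lemma}\label{lem:lax}
There is a matrix $\cA(e)$ of the form \eqref{laxform} with
$\hat yF=F\cA(e)$. For $\xi\notin\{e_1,\dots,e_d\}$ one has
$V^+=(e-\xi)V\oplus\cN$, and evaluation of the coefficients at $e=\xi$ is an
isomorphism $\cN\to\C^{d+2}$.
\end{lemma}

\begin{proof}
We have $e\,\cU\subset eV+e\cN\subset V^++e\cN$. So for $f\in\cN$ we can write
$\hat yf=f_0+f_1+ef_2$ with $f_0\in V$ and $f_1,f_2\in\cN$. The jet of $f_0$ is
that of $\hat yf$, and only its components $(l,r_l-1)$ can be non-zero. Let
$G_l\in V$ be the element whose jet is the unit vector $(l,r_l-1)$. Then $f_0$ is
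a linear combination of the $G_l$, and $(e-e_l)G_l\in\cN$. This gives
\eqref{laxform}, with residues of rank at most one.

The map $\mathsf j$ is bijective on $(e-\xi)V$, which proves the decomposition of
$V^+$. Evaluation of the coefficients at $\xi$ maps $V^+$ onto $\C^{d+2}$ and
annihilates $(e-\xi)V$. So it maps $\cN$ onto $\C^{d+2}$.
\end{proof}

\begin{remark}\label{rem:curve}
Add one eigenvalue $e$ to $E$ and consider
\[
\Psi(e):=\det(e-E)\,Z(E\oplus e)\;.
\]
Expanding \eqref{BW} along the row of $e$ shows $\Psi\in V+\cU$, and clearly
$\mathsf j\Psi=0$. So $\Psi$ can be taken as one of the components of $F$. The
quotient
\[
\frac{\hat y\Psi}{\Psi}=e+\sum_{l=1}^d\frac{\hbar r_l}{e_l-e}
+\hbar\,\langle(M^2)_{N+1,N+1}\rangle
\]
is the finite-$N$ analogue of the function $y$ on the spectral curve of
\cite{HW25a}. This is why we call $\hat yF=F\cA$ a quantum spectral curve.

If $F$ is chosen to depend smoothly on the $e_l$, then $\partial_{e_l}F$ has
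polynomial coefficients. Therefore $\partial_{e_l}F=F\mathcal C_l(e)$ with a
rational matrix $\mathcal C_l$. Compatibility of the two equations gives
$\partial_{e_l}\cA=[\cA,\mathcal C_l]-\hbar\,\partial_e\mathcal C_l$.
\end{remark}

\subsection{Comparison of determinants}

\begin{proof}[Proof of Theorem~\ref{thm:lax}]
By Lemma~\ref{lem:lax},
\[
\cV:=V+\sum_{i=1}^n\frac{V^+}{e-x_i}=V\oplus\bigoplus_{i=1}^n\frac{\cN}{e-x_i}
\]
has dimension $N+n(d+2)$. Besides $\mathsf j:\cV\to\C^N$ we consider three linear
maps on $\cV$.
\begin{itemize}
\item $\mathsf p:\cV\to\bigoplus_l\C[e]_{<r_l}\cong\C^N$ takes the polynomial
parts of the coefficients of $k_{1,0},\dots,k_{d,0}$.
\item $\mathsf r:\cV\to\C^{n(d+2)}$ takes the residues of all coefficients at
$x_1,\dots,x_n$.
\item $\mathsf w:\cV\to\C^{n(d+2)}$ takes the coefficients of
$(\hat y+\alpha_i)((e-x_i)f)$ at $e=x_i$, for $i=1,\dots,n$.
\end{itemize}
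The kernel of $\mathsf r$ is $V$, and both $\mathsf j$ and $\mathsf p$ are
bijective on $V$. So $\mathsf r$ is bijective on $\ker\mathsf j$ and on
$\ker\mathsf p$. We compute $\det(\mathsf w\mathsf r^{-1})$ on these two kernels
and then compare.

\smallskip
\emph{Step 1: the kernel of $\mathsf j$.} Its elements are
$\sum_iF\mathbf c_i/(e-x_i)$ with $\mathbf c_i\in\C^{d+2}$. Let $\Phi(e)$ be the
coefficient matrix of $F$. The $i$th component of $\mathsf r$ is
$\Phi(x_i)\mathbf c_i$. By \eqref{test}, that of $\mathsf w$ is
$\Phi(x_i)(\sum_jY_{ij}\mathbf c_j+\cA(x_i)\mathbf c_i)$. Hence
\begin{equation}\label{detj}
\det(\mathsf w\mathsf r^{-1})\big|_{\ker\mathsf j}
=\det\big(Y_{ij}1_{d+2}+\delta_{ij}\cA(x_i)\big)\;.
\end{equation}

\emph{Step 2: the kernel of $\mathsf p$.} Here the coefficient of $k_{l,0}$ has the
form $\sum_i\rho_{li}/(e-x_i)$. By \eqref{test} and \eqref{rules2}, the
$k_{l,0}$-component of $\mathsf w$ is $(Y-e_l)\rho_l$. The subspace where all
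$\rho_l$ vanish has dimension $2n$, so it consists of the functions
$\sum_i(a_i\psi+b_i\chi)/(e-x_i)$. On it, $\mathsf w$ acts on
$(\mathbf a,\mathbf b)$ by the matrix
\[
\begin{pmatrix}Y-X&-\hbar\\1&Y+X\end{pmatrix},
\]
whose determinant is $\det((Y-X)(Y+X)+\hbar)=\det L$. So $\mathsf w\mathsf r^{-1}$
is block triangular. Since $Y$ is conjugate to $X$, Proposition~\ref{prop:S} gives
\begin{equation}\label{detp}
\det(\mathsf w\mathsf r^{-1})\big|_{\ker\mathsf p}
=\det(Y^2-X^2)\prod_{i,l}(x_i-e_l)\neq0\;.
\end{equation}
In particular $(\mathsf p,\mathsf w)$ is an isomorphism, and
$\dim\ker\mathsf w=N$.

\smallskip
\emph{Step 3: the kernel of $\mathsf w$.} Put
$\tilde k(e,e'):=K_\alpha(e,e')+\psi_\alpha(e)\psi_\alpha(e')$, and define
$\tilde k_{l,j}$ in the same way as $k_{l,j}$. Passing to the confluent limit in
both determinants,
\[
\tau_\alpha^2=\frac{\det(\mathsf j\tilde k_{l,j})}{\det(\mathsf jk_{l,j})}\;,
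\]
where $(l,j)$ runs over the $N$ pairs with $j<r_l$.

Compute modulo $\sum_i\cU/(e-x_i)$, as functions of $e$. Because $S\one=\one$, we
have $w(e)\equiv-\psi(e)\one$. This implies $\psi_\alpha(e)\equiv\psi(e)$ and
\[
\hbar\,w(e)^TC^{-1}w(e')\equiv\psi(e)\big(\psi(e')-\psi_\alpha(e')\big)\;.
\]
Therefore
\[
\tilde k(e,e')\equiv k(e,e')\Big(1-\sum_{i,j}
\frac{\hbar\,S_{ij}}{(e-x_i)(e'-x_j)}\Big)\;.
\]
Differentiate with respect to $e'$ at $e'=e_l$. We find that $\tilde k_{l,j}\in\cV$
for $j<r_l$. Moreover $\mathsf p\tilde k_{l,j}$ and $\mathsf pk_{l,j}$ lie in the
$l$th summand and are polynomials of degree $j$ with the same leading
coefficient. So $\det(\mathsf p\tilde k_{l,j})=\det(\mathsf pk_{l,j})\neq0$.

By Lemma~\ref{lem:Kalpha}, $(\hat y+\alpha_i)((e-x_i)\tilde k)$ is a combination of
$k(e,e')$, $\psi(e)$ and $\chi(e)$ with factors that vanish at $e=x_i$ for all
$e'$. This property survives differentiation in $e'$. Hence
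$\mathsf w\tilde k_{l,j}=0$, and the $\tilde k_{l,j}$ form a basis of
$\ker\mathsf w$.

\smallskip
\emph{Step 4: comparison.} Write $|\mathsf j,\mathsf w|$ for the determinant of the
map $(\mathsf j,\mathsf w)$ in a fixed basis of $\cV$, and similarly for the other
pairs. Quotients of such determinants do not depend on the basis. Bases adapted to
$\ker\mathsf w$ and to $\ker\mathsf r=V$ give
\[
\frac{|\mathsf j,\mathsf w|}{|\mathsf p,\mathsf w|}
=\frac{\det(\mathsf j\tilde k_{l,j})}{\det(\mathsf p\tilde k_{l,j})}\;,\qquad
\frac{|\mathsf j,\mathsf r|}{|\mathsf p,\mathsf r|}
=\frac{\det(\mathsf jk_{l,j})}{\det(\mathsf pk_{l,j})}\;.
\]
By Step 3, the first quotient divided by the second is $\tau_\alpha^2$. Bases
adapted to $\ker\mathsf j$ and to $\ker\mathsf p$ show that
$|\mathsf j,\mathsf w|/|\mathsf j,\mathsf r|$ equals \eqref{detj} and that
$|\mathsf p,\mathsf w|/|\mathsf p,\mathsf r|$ equals \eqref{detp}. This is
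\eqref{lax}.
\end{proof}

\section{Outlook}

Theorem~\ref{thm:lax} reduces the large-$N$ expansion of all correlation functions,
for fixed $d$, to that of a single matrix of size $d+2$. We have not carried out
this expansion. Let $(x(z),y(z))$ be the spectral curve of \cite{HW25a} and
$\hat z^0,\dots,\hat z^d$ the preimages of $x(z)$. We expect that the eigenvalues
of $\cA(x(z))$ tend to $y(\hat z^0),\dots,y(\hat z^d)$ and $-x(z)$. For the Bethe
state $\tau_1$ of Example~\ref{ex:n2}, formula \eqref{lax} would then turn into the
known product formula for $P^{(0)}_1$. A WKB analysis of $\hat yF=F\cA$ could
connect the present solution with the proposal of \cite{HLW26}.

Field theory on Moyal space requires a different limit, in which the spectrum of
$E$ is unbounded and the parameters are renormalised. The Bethe states are
independent of $E$, so in this limit only the quotients $\tau_\alpha$ have to be
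controlled. It is natural to ask whether they converge to Fredholm Pfaffians.

Finally, the quartic form of the potential entered in two places: in
\eqref{rules}, and in the cubic Dyson--Schwinger equation, where
$(E+\hbar M^2)M$ is linear in the derivative with respect to $E$. For potentials
of higher degree the partition function is still a Pfaffian \cite{BW24}. We do not
know what replaces the Gaudin Hamiltonians in that case.

\end{document}
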